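# Network Goodness-of-Fit for DCMM down to the Kesten–Stigum threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

The Degree-Corrected Mixed-Membership (DCMM) model is the most general member of the block-model family. Jin, Ke, Tang and Wang gave a Goodness-of-Fit (GoF) metric for it with null limit $N(0,1)$. Their theorem needs a fixed number $K$ of communities, a signal-to-noise ratio that diverges at a prescribed logarithmic rate, and exact recovery of a rounded membership matrix. We introduce the Deflated Cycle Count (DCC), which estimates no memberships. It subtracts from a cycle count the $K$ largest reciprocal zeros of an explicit polynomial.

Let $\lambda_k$ be the eigenvalues of the edge probability matrix. Under mild regularity, we prove that DCC is asymptotically equal to the oracle signed cycle count, and hence converges to $N(0,1)$, as soon as $\lambda_K^2\ge(1+c)\lambda_1$ for some constant $c>0$. Degrees may diverge arbitrarily slowly and be arbitrarily unequal, no pure nodes are needed, and $K$ may grow with the network. The threshold $\lambda_K^2=\lambda_1$ is sharp: below it, no statistic can match the oracle. We also give a polynomial-time version and compute the local power.

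## 1 Introduction

The analysis of a network usually begins with the choice of a model, so it is important to be able to check that choice against the data. A useful check must stay calibrated when nodes have few edges, degrees are very unequal, and communities are faint. This paper constructs such a check and determines how faint the communities may be.

### 1.1 Rank-$K$ models and the DCMM

Let $A$ be the adjacency matrix of an undirected network on $[n]=\{1,\dots,n\}$ without self-edges. The entries $A_{ij}$, $i<j$, are independent Bernoulli variables with means $\Omega_{ij}$, where $\Omega\in[0,1]^{n\times n}$ is symmetric. Put $W=A-\mathbb EA$. Let $(\lambda_k,\xi_k)$ be the orthonormal eigen-pairs of $\Omega$, ordered so that $\lambda_1\ge|\lambda_2|\ge\cdots$.

We speak of a *rank-$K$ model* if $\mathrm{rank}(\Omega)=K$. The leading example is the DCMM,
$$\Omega=\Theta\Pi P\Pi'\Theta .$$
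Here $\Theta=\mathrm{diag}(\theta_1,\dots,\theta_n)$ holds positive degree parameters, the rows of $\Pi$ are probability vectors in $\mathbb R^K$, and $P$ is symmetric and nonnegative with unit diagonal. It contains the stochastic block model (SBM) and its degree-corrected and mixed-membership versions (DCBM and MMSBM).

The ratio $\lambda_K^2/\lambda_1$ measures the weakest community signal. In a symmetric SBM, $\lambda_1$ is the average degree and $\lambda_K^2=\lambda_1$ is the Kesten–Stigum threshold [5, 20].

### 1.2 GoF for networks: earlier work and the present contribution

A GoF metric is usable only if its null limit involves no unknown parameter. For dense SBMs, such metrics come from the spectrum of a residual matrix, provided the labels are recovered exactly [13, 18]. Signed cycle counts handle the case $K=1$ [15] and the DCBM [16]. The general plug-in test of [8] rests on accuracy assumptions for the estimator.

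There are also direct tests of the rank. The test of [10] allows $K=O(\log\log n)$. The recent eigengap test of [21] assumes that all $\Omega_{ij}$ have a common order $\alpha_n$, that $|\lambda_K|\gtrsim n\alpha_n/K$, and that $n^{1/3}\alpha_n/K^2\to\infty$. It thus needs degrees much larger than $n^{2/3}$.

The closest work is that of Jin, Ke, Tang and Wang [17], whose Theorem 3.2 shows that their metric GoF-MSCORE tends to $N(0,1)$ under the DCMM. Let $G=\|\theta\|^{-2}\Pi'\Theta^2\Pi$. Their Condition 3.1 asks that $\|P\|_{\max}$, $\|G^{-1}\|$ and $\theta_{\max}\sqrt{\log n}$ be bounded, that a fifth-moment condition on $\theta$ hold, and that $\lambda_K^2/\lambda_1\gg\log n$. They also need an estimated matrix that equals a non-random one with probability tending to one. Their Condition 3.2 provides it, at a further cost governed by
$$\delta_n=\frac{\theta_{\min}\|\theta\|}{\theta_{\max}^{3/2}\|\theta\|_1^{1/2}}\le\frac{\theta_{\min}}{\theta_{\max}} .$$
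The table compares the two results.

| | GoF-MSCORE [17] | DCC (this paper) |
|---|---|---|
| Signal $\lambda_K^2/\lambda_1$ | $\gg\delta_n^{-2}\log^2n$ | $\ge1+c$ (sharp) |
| Density $\Vert\theta\Vert^2$ | $\gg\delta_n^{-2}\log^2n$ | $\to\infty$ |
| Degree heterogeneity | limited by $\delta_n$ and a moment condition | only $\theta_{\max}\to0$ |
| Memberships | pure nodes, no near ties | neither is needed |
| $K$ | fixed | may grow |

We build on several existing ideas.

- The oracle statistic and its normalization are from [17].
- Making a symmetric matrix asymmetric by splitting the data appears in [4, 6].
- Random colourings are a standard way to evaluate subgraph counts [1, 12], and expected characteristic polynomials are central in [19].
- Locating eigenvalues through second moments of $\det(I-zM)$ is the method of [3], extended to sparse matrices, variance profiles and outliers in [7, 9, 11].
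- Sums of non-spiked eigenvalues are used for covariance testing, for example in [14].

To our knowledge, the statistic below and the factorization behind it (Proposition C.4) are new.

Section 2 introduces the cycle polynomial. Section 3 defines DCC and states the results, and Section 4 discusses their limits. All proofs are in the appendices.

## 2 The oracle recipe and a way around the plug-in step

Fix an integer $m\ge3$. A graph $F$ on $[n]$ is identified with its edge set. We write $|F|$ for its number of edges, $\kappa(F)$ for its number of components (isolated vertices are ignored), and $M^F=\prod_{\{i,j\}\in F}M_{ij}$ for a symmetric matrix $M$. The letter $\gamma$ always denotes a cycle.

### 2.1 The oracle cycle count

Define
$$C_{n,m}=2m\sum_{|\gamma|=m}A^\gamma,\qquad U_{n,m}=2m\sum_{|\gamma|=m}W^\gamma,\qquad \psi_{n,m}=\frac{U_{n,m}}{\sqrt{2mC_{n,m}}}.$$
We call $\psi_{n,m}$ the *oracle*, since it requires knowledge of $\Omega$.

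**Condition 2.1.** There are a nonnegative vector $\theta$ and a constant $c_0>0$ such that $\Omega_{ij}\le\theta_i\theta_j$ for all $i,j$, $\ \mathrm{tr}(\Omega^m)\ge c_0\|\theta\|^{2m}$, $\ \|\theta\|\to\infty$ and $\theta_{\max}\to0$.

The next theorem is [17, Theorem 2.1], stated for a general $\theta$. We include a short proof because its counting argument is needed later.

**Theorem 2.1 (Oracle case).** *Under Condition 2.1, $C_{n,m}/\mathrm{tr}(\Omega^m)\to1$ in probability and $\psi_{n,m}\to N(0,1)$ in law.*

The approach of [17] replaces $\Omega$ in $W$ by an estimate. To control the dependence between that estimate and the noise, it requires a preliminary step to make no error at any node. This is what forces logarithmic degrees and limits the heterogeneity. We avoid estimating $\Omega$ altogether.

### 2.2 The cycle polynomial

**Definition 2.1.** Let $\mathcal F_m$ be the set of vertex-disjoint unions of cycles whose lengths are multiples of $m$, including the empty graph. The *cycle polynomial* of a symmetric matrix $M$ is
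$$p_M(w)=\sum_{F\in\mathcal F_m}(-2m)^{\kappa(F)}M^F\,w^{|F|/m}.$$

Thus $p_A(w)=1-C_{n,m}w+\cdots$ and $p_W(w)=1-U_{n,m}w+\cdots$. For $m=3$, the coefficient of $w^2$ in $p_A$ is 36 times the number of pairs of disjoint triangles, minus 6 times the number of hexagons.

Let $g:[n]\to\mathbb Z_m$ be a uniformly random colouring, independent of $A$. Define the asymmetric matrix
$$M_g(i,j)=mM_{ij}\,1\{g_j=g_i+1\}.$$

**Lemma 2.1.** *The determinant $\det(I-zM_g)$ is a polynomial $p_{M,g}(w)$ in $w=z^m$, of degree at most $\mathrm{rank}(M)$, and $p_M=\mathbb E_g\,p_{M,g}$.*

Since $\mathbb Ep_A=p_\Omega$, under a rank-$K$ model every coefficient of $p_A$ beyond the $K$-th has mean exactly zero. Our main technical result says much more. With
$$q(w)=\prod_k(1-\lambda_k^mw),$$
we have $p_A\approx q\cdot p_W$ in the disc $|w|<\lambda_1^{-m/2}$, away from the zeros of $q$. Moreover, $p_W$ has no zeros in any proportionally smaller disc, with probability tending to one. The zeros of $q$ lie inside the disc exactly when $\lambda_K^2>\lambda_1$. Removing them from $p_A$ should then expose $p_W$, whose linear coefficient is the oracle count.

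## 3 GoF for the DCMM and other rank-$K$ models

### 3.1 DCC: a GoF metric without model fitting

**Algorithm 1.** Input: $A$ and $K\ge1$.

1. Form the polynomial $p_A$.
2. Factor it as $\prod_k(1-\hat\mu_kw)$ with $|\hat\mu_1|\ge|\hat\mu_2|\ge\cdots$, breaking ties arbitrarily and padding with zeros.
3. Output
$$T_n(K)=\frac{\mathrm{Re}\sum_{k>K}\hat\mu_k}{\sqrt{2mC_{n,m}}},$$
or $0$ if $C_{n,m}=0$.

The numerator equals $C_{n,m}-\mathrm{Re}\sum_{k\le K}\hat\mu_k$, which explains the name. Section 3.3 shows how to approximate Step 1 in polynomial time.

### 3.2 Asymptotic normality of DCC

Define $\ell\in\mathbb R^n$ by
$$\ell_i=\sum_kd_k\,\xi_k(i)^2,\qquad d_k=\min\{1,|\lambda_k|/\sqrt{\lambda_1}\}.$$
For a rank-$K$ model above the threshold, these are the usual leverage scores.

**Condition 3.1.** $\|\ell\|\to0$.

**Lemma 3.1.** *Assume Condition 2.1 and let $r=\mathrm{rank}(\Omega)$. Then*
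$$\|\ell\|^2\le Cr\,\theta_{\max}^2\min\{1,\lambda_1/\lambda_r^2\}.$$
*If $\Omega$ is positive semi-definite, then $\|\ell\|^2\le C\theta_{\max}^2$ whatever its rank.*

So Condition 3.1 is automatic when the rank is bounded, and also when $\Omega$ is positive semi-definite. It holds as well if $r=o(\sqrt n)$ and $\max_i\sum_{k\le r}\xi_k(i)^2\le Cr/n$.

**Theorem 3.1 (Asymptotic normality of DCC).** *Consider a rank-$K$ model, where $K$ may depend on $n$. Suppose Conditions 2.1 and 3.1 hold and, for some constant $c>0$,*
$$\lambda_K^2\ge(1+c)\lambda_1 .\tag{3.1}$$
*Then $T_n(K)=\psi_{n,m}+O_{\mathbb P}(\|\ell\|)$. In particular, $T_n(K)\to N(0,1)$ in law.*

**Corollary 3.1 (DCMM).** *Fix $K$ and consider a DCMM with $\|P\|_{\max}\le C$, $\|G^{-1}\|\le C$, $\theta_{\max}\to0$ and $\|\theta\|\to\infty$. If (3.1) holds, then $T_n(K)-\psi_{n,m}\to0$ in probability and $T_n(K)\to N(0,1)$.*

**Remark 1** *(Comparison with GoF-MSCORE).* Condition 3.1 of [17] alone implies all the hypotheses of Corollary 3.1. Wherever their theorem applies, both metrics equal $\psi_{n,3}+o_{\mathbb P}(1)$, so nothing is lost asymptotically. The corollary also covers, for example, average degree $\log\log n$, memberships drawn uniformly from the simplex, and arbitrarily small $\theta_{\min}/\theta_{\max}$.

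**Remark 2** *(Growing $K$).* Take an SBM with $K$ equal communities and edge probabilities $\alpha_n$ within and $b\alpha_n$ between, where $b\in(0,1)$ is fixed, $\alpha_n\to0$ and $n\alpha_n\to\infty$. Theorem 3.1 applies for all $K\le(1-b)\sqrt{n\alpha_n/(1+c)}$.

More generally, in the setting of [21] it suffices that $n\alpha_n/K^2\to\infty$ and $K^3/n\to0$, by Lemma 3.1. Both follow from their requirement $n^{1/3}\alpha_n/K^2\to\infty$.

**Remark 3** *(Dense networks).* Replace $\theta_{\max}\to0$ by $\theta_{\max}\le C$ and $\max_{i,j}\Omega_{ij}\le1-c$, and suppose $Kn=o(\lambda_1^2)$. Let $\widehat\Omega$ be the best rank-$K$ approximation of $A$, with entries clipped to $[0,1]$, and let $\widehat V_{ij}=\widehat\Omega_{ij}(1-\widehat\Omega_{ij})$. The $N(0,1)$ limit in Theorem 3.1 then holds with $\mathrm{tr}(\widehat V^m)$ in place of $C_{n,m}$ in the denominator. See Appendix D.

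### 3.3 A polynomial-time version

Draw $B$ independent colourings, average the polynomials $p_{A,g}$, and discard the terms of degree above $N$. Call the result $\hat p$. Each colouring costs one characteristic polynomial, that is, $O(n^3)$ arithmetic operations.

**Theorem 3.2.** *Under the conditions of Theorem 3.1, Algorithm 1 run with $\hat p$ in place of $p_A$ returns $\psi_{n,m}+o_{\mathbb P}(1)$ in each of the following cases:*

*(a) $N/K\to\infty$ and $B\ge(m^m+1)^N$;*

*(b) no terms are discarded, $B\to\infty$, and $\lambda_K^2\ge(1+c)m\lambda_1$.*

With $N=\lceil\log n\rceil$, case (a) reaches the sharp threshold in polynomial time for $K=o(\log n)$. For fixed $K$, taking $N=\lceil\log\log n\rceil$ needs only polylogarithmically many colourings. Case (b) places no further restriction on $K$ and loses a factor $m$ in the threshold.

### 3.4 Power and sharpness of the threshold

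Now let $\Omega$ have any rank, and define
$$\mathrm{SNR}_n=\frac{\sum_{k>K}\lambda_k^m}{\sqrt{2m\,\mathrm{tr}(\Omega^m)}},\qquad \tau_n=\max\{\sqrt{\lambda_1},|\lambda_{K+1}|\}.$$

**Theorem 3.3 (Power).** *Assume Conditions 2.1 and 3.1. If $\lambda_K^2\ge(1+c)\tau_n^2$, then*
$$\sum_{k>K}\hat\mu_k=\sum_{k>K}\lambda_k^m+U_{n,m}+O_{\mathbb P}(\|\ell\|\tau_n^m).\tag{3.2}$$
*Under the same gap assumption:*

*(a) if $\tau_n=O(\sqrt{\lambda_1})$ and $\mathrm{SNR}_n\to s_0\in\mathbb R$, then $T_n(K)\to N(s_0,1)$ in law;*

*(b) if $m$ is even and $\mathrm{SNR}_n\to\infty$, then $T_n(K)\to\infty$ in probability.*

*If $\mathrm{rank}(\Omega)$ is bounded, (b) holds without the gap assumption.*

Part (a) is a local power result of the kind conjectured, for the SBM metric, in [17, Remark 6].

The theorem also yields an estimate of $K$. Take $m=4$ and let $\widehat K$ be the first $k\ge1$ accepted by the level-$\varepsilon$ test based on $T_n(k)$. Under Condition 2.1, if the rank $K$ is fixed and $\lambda_K^2/\lambda_1\to\infty$, then $\mathbb P(\widehat K=K)\to1-\varepsilon$. By [16], $K$ cannot be estimated consistently when this ratio tends to zero.

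Finally, the constant 1 in (3.1) cannot be lowered. Let $\alpha_n\to0$ and $n\alpha_n\to\infty$. For $t>0$ and $x\in\{\pm1\}^n$ with $|\sum_ix_i|\le n^{2/3}$, consider the two-community SBM
$$\Omega=\alpha_n\mathbf 1\mathbf 1'+t\sqrt{\alpha_n(1-\alpha_n)/n}\;xx'.\tag{3.3}$$
It satisfies Conditions 2.1 and 3.1, and $\lambda_2^2/\lambda_1\to t^2$. For every $t>1$, Theorem 3.1 gives $T_n(2)-\psi_{n,m}\to0$ in probability.

**Theorem 3.4 (Sharpness).** *Fix $t_0\in(0,1)$. There is no statistic $\widetilde T_n$, even a randomized one that knows $\alpha_n$, such that $\widetilde T_n-\psi_{n,m}\to0$ in probability for every $t\in[t_0,1)$ and every sequence of vectors $x$ as above.*

The theorem concerns agreement with the oracle. A normal limit alone cannot be ruled out, since one could output a normal variable independent of the data.

## 4 Discussion

DCC tests the rank, so it does not separate the DCMM from other rank-$K$ models. The fitted matrix in GoF-MSCORE is likewise a generic rank-$K$ approximation [17, Lemma E.1]. DCC does not replace the metrics of [17] for the three narrower block models.

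Our results are asymptotic, and we have not studied finite-sample behaviour. They do not cover the critical case $\lambda_K^2/\lambda_1\to1$, bounded degrees, or a growing number of almost disconnected communities (which violates Condition 2.1). We also do not know whether the sharp threshold can be reached in polynomial time when $K\gtrsim\log n$.

## Appendix A. Outline and conventions

Appendix B treats the oracle. Appendix C shows that $p_W$ has no zeros near the origin and that $p_A\approx qp_W$. Appendix D extracts the linear coefficient by a contour integral, and Appendix E treats power and sharpness.

Constants $C,c$ may change from line to line, and inequalities are claimed for all large $n$. Condition 2.1 is assumed in Appendices B–D, and Condition 3.1 in Appendices C–D.

We have $\lambda_1\le\|\Omega\|_F\le\|\theta\|^2$ and $\mathrm{tr}(\Omega^l)\le\lambda_1^{l-2}\|\Omega\|_F^2$. Taking $l=m$ and using Condition 2.1 gives
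$$\lambda_1\asymp\|\theta\|^2,\qquad \mathrm{tr}(\Omega^l)\le C\lambda_1^l\quad\text{for all }l\ge2,\tag{A.1}$$
with $C$ independent of $l$. Also $\mathbb E|W_{ij}|^s\le\Omega_{ij}$ for $s\ge2$. The monomials $W^F$ are orthogonal in $L^2$, with $\mathbb E(W^F)^2\le\Omega^F$.

## Appendix B. Analysis of the oracle cycle count

Call a tuple of cycles *paired* if it splits into pairs of identical cycles and different pairs are vertex-disjoint.

**Lemma B.1.** *Consider tuples $(\gamma_1,\dots,\gamma_k)$ of fixed total length $D$, and let $\Gamma$ be the union of the cycles.*

*(a) The sum of $\Omega^\Gamma$ over tuples with at most $v$ vertices is $O(\|\theta\|^{2v})$.*

*(b) The sum of $|\mathbb E\prod_aW^{\gamma_a}|$ over tuples that are not paired is $O(\|\theta\|^{D-1})$.*

*Proof.* All degrees in $\Gamma$ are at least 2 and $\theta_{\max}$ is bounded, so $\Omega^\Gamma\le C\prod_{i\in\Gamma}\theta_i^2$, the product being over vertices. Each vertex set carries a bounded number of tuples. This gives (a).

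In (b), the expectation vanishes unless every edge is covered at least twice, and then its modulus is at most $\Omega^\Gamma$. In that case the number $v$ of vertices satisfies $v\le|\Gamma|\le D/2$. If $v=D/2$, then $\Gamma$ is 2-regular and every edge is covered exactly twice, so the tuple is paired. Otherwise $2v\le D-1$, and (a) applies. ∎

### B.1 Proof of Theorem 2.1

Let $V_{ij}=\Omega_{ij}(1-\Omega_{ij})$ and $\sigma_n^2=\mathrm{Var}(U_{n,m})=(2m)^2\sum_{|\gamma|=m}V^\gamma$. Closed walks of length $m$ with a repeated vertex contribute $O(\|\theta\|^{2m-2})$ to both $\mathrm{tr}(V^m)$ and $\mathrm{tr}(\Omega^m)$. Hence
$$\sigma_n^2\sim2m\,\mathrm{tr}(V^m)\asymp\|\theta\|^{2m},\qquad \mathbb EC_{n,m}\sim\mathrm{tr}(\Omega^m).$$

By Lemma B.1(b), $\mathbb EU_{n,m}^k$ equals the contribution of paired tuples plus $o(\sigma_n^k)$. For odd $k$ there are none. For even $k$ they contribute $(k-1)!!\,(2m)^k\sum\prod_{a\le k/2}V^{\gamma_a}$, summed over vertex-disjoint cycles. By Lemma B.1(a), dropping disjointness changes this by $O(\|\theta\|^{mk-2})$. So $U_{n,m}/\sigma_n\to N(0,1)$ by the method of moments.

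Two cycles sharing an edge have at most $2m-2$ vertices, so $\mathrm{Var}(C_{n,m})=O(\|\theta\|^{4m-4})$. Therefore $C_{n,m}/\mathrm{tr}(\Omega^m)\to1$ in probability. Finally, $\theta_{\max}\to0$ gives $\mathrm{tr}(V^m)\sim\mathrm{tr}(\Omega^m)$. ∎

### B.2 Proofs of Lemmas 2.1 and 3.1

*Lemma 2.1.* The determinant $\det(I-zM_g)$ is a sum over collections of vertex-disjoint directed cycles. Each cycle contributes $-1$ times the product of the entries of $zM_g$ along it. This product vanishes unless the colour increases by one along every arc. That forces the length $l$ to be a multiple of $m$, and it then has probability $m^{1-l}$. Since each cycle has two orientations, averaging over $g$ gives $p_M$.

If $M_{[a]}$ is the block of $M$ between colours $a$ and $a+1$, the determinant equals $\det(I-m^mwM_{[0]}\cdots M_{[m-1]})$. The product has rank at most $\mathrm{rank}(M)$. ∎

*Lemma 3.1.* Let $h_i=\sum_{k\le r}\xi_k(i)^2$, so that $\sum_ih_i=r$. We have
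$$\sum_k\lambda_k^2\xi_k(i)^2=\sum_j\Omega_{ij}^2\le C\theta_{\max}^2\lambda_1 .$$
By Cauchy–Schwarz, $\ell_i^2\le Ch_i\theta_{\max}^2$. Also $\ell_i^2\le h_i^2\le Ch_i\theta_{\max}^2\lambda_1/\lambda_r^2$. Summing over $i$ gives the first claim. If $\Omega$ is positive semi-definite, then $\ell_i\le\Omega_{ii}/\sqrt{\lambda_1}\le\theta_i^2/\sqrt{\lambda_1}$, and (A.1) gives the second. ∎

## Appendix C. Analysis of the cycle polynomial

Let $\mathcal H$ be the set of vertex-disjoint unions of paths and cycles on $[n]$, including the empty graph. For $F\in\mathcal H$, let $\partial F$ be the set of endpoints of its paths.

**Lemma C.1.** *Fix $b\ge1$ and $\eta>0$, and let $0\le t\le(1-\eta)/\lambda_1$. Put $\mathrm{wt}(F)=t^{|F|}b^{\kappa(F)}\Omega^F\prod_{i\in\partial F}\ell_i$. Then*
$$\sum_{F\in\mathcal H:\,\partial F=\emptyset}\mathrm{wt}(F)\le C,\qquad \sum_{F\in\mathcal H:\,\partial F\ne\emptyset}\mathrm{wt}(F)\le C\|\ell\|^2 .$$

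*Proof.* The weight is multiplicative over components. By (A.1), the total weight of single cycles is $a_1\le b\sum_{l\ge3}t^l\,\mathrm{tr}(\Omega^l)\le C$. The total weight of single paths is $a_2\le b\sum_{l\ge1}t^l\,\ell'\Omega^l\ell\le C\|\ell\|^2$. Dropping disjointness bounds the two sums by $e^{a_1}$ and $e^{a_1}(e^{a_2}-1)$. ∎

### C.1 The noise polynomial has no zeros near the origin

The compactness argument in the next proof follows [3].

**Lemma C.2.** *Fix $\eta>0$. On the disc $|w|^{2/m}\lambda_1\le1-\eta$, we have $\mathbb E|p_W(w)|^2\le C$, and the supremum of $1/|p_W|$ over the disc is $O_{\mathbb P}(1)$.*

*Proof.* The first claim follows from orthogonality and Lemma C.1, with $t=|w|^{2/m}$ and $b=4m^2$.

Put $f_n(u)=p_W(\lambda_1^{-m/2}u)$. By the first claim, Cauchy's formula and Montel's theorem, $(f_n)$ is tight in the space of holomorphic functions on the unit disc. Let $f$ be a subsequential limit in law, so $f(0)=1$. It suffices to show that $f$ almost surely has no zeros, because the minimum modulus on a compact disc is a continuous functional.

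Compare $f_n$ with
$$\tilde f_n(u)=\prod_{\gamma:\ m\text{ divides }|\gamma|}\bigl(1-2m\,\lambda_1^{-|\gamma|/2}W^\gamma u^{|\gamma|/m}\bigr).$$
Fix $j$ and let $l=mj$. The coefficient of $u^j$ in $\tilde f_n-f_n$ is a sum over sets of distinct cycles, of total length $l$, in which some two cycles meet. No tuple arising in its square is paired. By Lemma B.1(b), its second moment is $O(\lambda_1^{-l}\|\theta\|^{2l-1})=o(1)$.

So the Taylor coefficients of $\tilde f_n$ converge jointly in law to those of $f$. The coefficients of the logarithm are fixed polynomials in these. Hence the coefficient $b_{n,j}$ of $u^j$ in $\log\tilde f_n$ converges in law to the coefficient $b_j$ of $u^j$ in $\log f$. Explicitly,
$$b_{n,j}=-\lambda_1^{-l/2}\sum_{s\mid j}\frac{(2m)^s}{s}\sum_{|\gamma|=l/s}(W^\gamma)^s .$$

The term $s=1$ has $L^2$ norm at most $2m(\mathrm{tr}(\Omega^l)/\lambda_1^l)^{1/2}\le C$. A term with $s\ge2$ has $L^1$ norm at most $C(2m)^s\lambda_1^{l/s-l/2}$, which is bounded for $s=2$ and tends to zero for $s\ge3$. By Fatou's lemma, $\mathbb E|b_j|\le C$ with $C$ independent of $j$.

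Therefore $\sum_jb_ju^j$ almost surely converges in the unit disc. Its exponential agrees with $f$ near $0$, hence on the whole disc, and so $f$ has no zeros. ∎

### C.2 The coloured signal matrix

For $\eta\in(0,1)$, define the open set
$$\mathcal D_\eta=\{w\in\mathbb C:\ |w|^{2/m}\lambda_1<1-\eta,\ \ |1-\lambda_k^mw|>\eta\text{ for all }k\}.$$
Below, $\|\cdot\|_s$ is the $L^s$ norm over the colouring $g$, and $M_{S,S'}$ is the submatrix with rows $S$ and columns $S'$. An empty determinant equals 1.

**Lemma C.3.** *Fix $\eta$ and $s\ge1$. Let $w=z^m\in\mathcal D_\eta$ be such that $I-z\Omega_g$ is invertible for every $g$. Write*
$$\chi=\det(I-z\Omega_g)/q(w),\qquad (I-z\Omega_g)^{-1}=I+L .$$
*There is $\zeta=\zeta(g)\ge0$ such that, for all $S,S'\subset[n]$ of equal size,*
$$|\chi-1|\le3\zeta e^{\zeta^2/2},\qquad |\chi\det L_{S,S'}|\le e^{\zeta^2/2}\prod_{i\in S}\sqrt{C\ell_i}\prod_{j\in S'}\sqrt{C\ell_j}.\tag{C.1}$$
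*Moreover, $\|e^{\zeta^2/2}\|_s\le2$ and $\|\zeta e^{\zeta^2/2}\|_s\le C\|\ell\|$, uniformly in $w$.*

*Proof.* **Step 1: reduction to dimension $mr$.** Let $r=\mathrm{rank}(\Omega)$ and $y_i=(\sqrt{d_k}\,\xi_k(i))_{k\le r}$, so that $\|y_i\|^2=\ell_i$. Let $Y$ be the $n\times mr$ matrix with rows $\sqrt m\,(e_{g_i}\otimes y_i)'$, where the $e_a$ are the standard basis vectors of $\mathbb R^m$. Let $\Sigma$ be the cyclic shift $\Sigma_{ab}=1\{b=a+1\}$ on $\mathbb Z_m$. Put
$$\Phi=z\,\Sigma\otimes\mathrm{diag}(\lambda_k/d_k),\qquad \Delta=I_m\otimes\mathrm{diag}(d_k),\qquad Z=\sum_i(me_{g_i}e_{g_i}'-I_m)\otimes y_iy_i' .$$
Then $z\Omega_g=Y\Phi Y'$, $\ Y'Y=\Delta+Z$ and $\det(I-\Phi\Delta)=q(w)$.

With $H=(I-\Phi\Delta)^{-1}\Phi$ and $X=HZ$, we have $I-\Phi Y'Y=(I-\Phi\Delta)(I-X)$. It follows that
$$\chi=\det(I-X),\qquad L=Y(I-X)^{-1}HY' .$$
Set $\zeta=\|X\|_F$.

**Step 2: $\|H\|\le C$ and $\mathrm{tr}\,X=0$.** The matrix $H$ is normal, with eigenvalues $d_k^{-1}\omega z\lambda_k/(1-\omega z\lambda_k)$, where $\omega^m=1$. If $|z\lambda_k|\ge2$, then $|1-\omega z\lambda_k|\ge|z\lambda_k|/2$. Otherwise $\eta<|1-w\lambda_k^m|\le3^{m-1}|1-\omega z\lambda_k|$. Since $\min\{1,|z\lambda_k|\}\le d_k$, all eigenvalues are bounded.

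Next, $H$ is a sum of matrices of the form $\Sigma^j\otimes(\text{diagonal})$. Each $\Sigma^j$ has constant diagonal, so $\mathrm{tr}\{\Sigma^j(me_ae_a'-I_m)\}=0$. Hence $\mathrm{tr}\,X=0$.

**Step 3: proof of (C.1).** The singular values $x_j$ of $I-X$ satisfy $\sum_j(x_j^2-1)=\zeta^2$, because $\mathrm{tr}\,X=0$. We have $x\le e^{(x^2-1)/2}$ and $x_j^2-1\ge-1$. So the product of all but any $k$ of the singular values is at most $e^{(k+\zeta^2)/2}$.

Let $|S|=|S'|=k\le mr$; for larger $k$ the minor vanishes. By the Cauchy–Binet formula and Hadamard's inequality, $|\det L_{S,S'}|$ is at most
$$\|H\|^k\prod_{i\in S}\sqrt{m\ell_i}\prod_{j\in S'}\sqrt{m\ell_j}$$
divided by the product of the $k$ smallest singular values of $I-X$. Multiplying by $|\chi|=\prod_jx_j$ gives the second bound in (C.1).

The case $k=0$, applied to $uX$, gives $|\det(I-uX)|\le e^{|u|^2\zeta^2/2}$ for all $u\in\mathbb C$. If $0<\zeta<1$, the Schwarz lemma on $|u|\le1/\zeta$ yields $|\chi-1|\le(1+\sqrt e)\zeta\le3\zeta$. If $\zeta\ge1$, then $|\chi-1|\le2e^{\zeta^2/2}$. The case $\zeta=0$ is trivial. This proves the first bound.

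**Step 4: moments.** The summands of $Z$ are independent and centred, with Frobenius norms at most $m\ell_i$. Hence $\mathbb E\|Z\|_F\le m\|\ell\|$, and McDiarmid's inequality gives
$$\mathbb P\{\|Z\|_F>m\|\ell\|(1+u)\}\le e^{-u^2/2},\qquad u>0.$$
Since $\zeta\le C\|Z\|_F$ and $\|\ell\|\to0$, both moment bounds follow. ∎

### C.3 Factorization of the cycle polynomial

As $m\ge3$, each variable $W_{ij}$ with $i<j$ occurs in at most one entry of $A_g=\Omega_g+W_g$. So there is a multilinear expansion
$$p_{A,g}(w)=\sum_FW^F\beta_{F,g}(w).$$
Each polynomial $\beta_{F,g}$ contains only powers $w^j$ with $mj\ge|F|$.

**Proposition C.4.** *Fix $\eta\in(0,1)$. Uniformly in $w\in\mathcal D_\eta$:*

*(i) $\mathbb E\,|p_A(w)/q(w)-p_W(w)|^2\le C\|\ell\|^2$;*

*(ii) $\sum_Fm^{-|F|}\,\Omega^F\,\mathbb E_g|\beta_{F,g}(w)|^2\le C|q(w)|^2$;*

*(iii) if also $m|w|^{2/m}\lambda_1<1-\eta$, then $\mathbb E|p_{A,g}(w)|^2\le C|q(w)|^2$, the expectation being over $A$ and $g$.*

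*Proof.* By continuity, we may exclude the finitely many $w$ for which some $I-z\Omega_g$ is singular. Choose $\rho>1$ with $\rho^3(1-\eta)\le1-\eta/2$, and then $s>2$ with $m^{2/s}\le\rho$.

**Step 1: expansion.** Expanding in principal minors and applying Cauchy–Binet,
$$\frac{p_{A,g}(w)}{q(w)}=\chi\det\{I-z(I+L)W_g\}=\chi\sum_{|S|=|S'|}(-z)^{|S|}\det(I+L)_{S',S}\,\det(W_g)_{S,S'} .$$
A term of $\det(W_g)_{S,S'}$ corresponds to a bijection $\phi:S\to S'$. It vanishes unless $g_{\phi(i)}=g_i+1$ for all $i\in S$.

Since $m\ge3$, such a $\phi$ has no fixed points or 2-cycles. Its arcs $i\to\phi(i)$ therefore form a graph $F\in\mathcal H$ in which each component is a directed path or a directed cycle. We have $|F|=|S|$ and $\partial F=S\triangle S'$. Given $g$, the graph $F$ determines $(\phi,S,S')$.

Let $\mathcal E_F$ be the event that $F$ arises in this way from $g$. There are $2^{\kappa(F)}$ orientations. For each, the colour of one vertex per component determines the others, and every component has at least as many vertices as edges. Thus
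$$\mathbb P(\mathcal E_F)\le(2m)^{\kappa(F)}m^{-|F|}.\tag{C.2}$$

We obtain
$$\frac{p_{A,g}(w)}{q(w)}=\sum_{F\in\mathcal H}(mz)^{|F|}W^Fa_F,\qquad p_{W,g}(w)=\sum_{F\in\mathcal H}(mz)^{|F|}W^Fa_F^0 .$$
Here $a_F=a_F^0=0$ off $\mathcal E_F$. On $\mathcal E_F$, we have $a_F=\pm\chi\det(I+L)_{S',S}$ and $a_F^0=\pm\det I_{S',S}$, with the same sign. In particular, $a_F^0=0$ if $\partial F\ne\emptyset$.

**Step 2: the coefficients.** By multilinearity,
$$\det(I+L)_{S',S}=\sum_{J\subset S\cap S'}\pm\det L_{S'\setminus J,\,S\setminus J},$$
and all signs are positive when $S=S'$. Let $\ell_{\max}=\max_i\ell_i$. By (C.1),
$$|a_F|\le e^{\zeta^2/2}(1+C\ell_{\max})^{|F|}\prod_{i\in\partial F}\sqrt{C\ell_i}.$$
If $\partial F=\emptyset$, separating the term $J=S$ gives
$$|a_F-a_F^0|\le3\zeta e^{\zeta^2/2}+e^{\zeta^2/2}\{(1+C\ell_{\max})^{|F|}-1\}.$$
Since $\ell_{\max}\le\|\ell\|\to0$, we have $(1+C\ell_{\max})^j\le\rho^j$ and $(1+C\ell_{\max})^j-1\le C\|\ell\|\rho^j$ for all $j\ge0$. Lemma C.3 then gives
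$$\|a_F\|_s\le2\rho^{|F|}\prod_{i\in\partial F}\sqrt{C\ell_i},\qquad \|a_F-a_F^0\|_s\le C\|\ell\|\rho^{|F|}\quad\text{if }\partial F=\emptyset .\tag{C.3}$$

**Step 3: averaging over colourings.** Hölder's inequality and (C.2) give
$$|\mathbb E_g(a_F-a_F^0)|^2\le(2m)^{2\kappa(F)}m^{-2|F|}\rho^{|F|}\,\|a_F-a_F^0\|_s^2,\tag{C.4}$$
$$\mathbb E_g|a_F|^2\le(2m)^{\kappa(F)}m^{-|F|}\rho^{|F|}\,\|a_F\|_s^2 .\tag{C.5}$$

By Lemma 2.1 and orthogonality, the left side of (i) is at most
$$\sum_F|mz|^{2|F|}\,\Omega^F\,|\mathbb E_g(a_F-a_F^0)|^2 .$$
Insert (C.3) and (C.4), noting that $|\partial F|\le2\kappa(F)$. The powers of $m^{|F|}$ cancel. With $t=\rho^3|z|^2\le(1-\eta/2)/\lambda_1$ and $b$ a large constant, the sum is at most
$$C\|\ell\|^2\sum_{\partial F=\emptyset}\mathrm{wt}(F)+C\sum_{\partial F\ne\emptyset}\mathrm{wt}(F).$$
Lemma C.1 proves (i).

For (ii), note that $\beta_{F,g}=q(w)(mz)^{|F|}a_F$, and use (C.3), (C.5) and Lemma C.1 with the same $t$. For (iii), we have $\mathbb E|p_{A,g}|^2\le\sum_F\Omega^F\mathbb E_g|\beta_{F,g}|^2$. The same calculation applies with $t=m\rho^3|z|^2$. ∎

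## Appendix D. Proofs of the null limits

### D.1 Proof of (3.2)

Call a circle $\mathcal C$ of radius $\varrho$ *admissible* if all points within distance $\eta\varrho$ of it lie in $\mathcal D_\eta$, for some $\eta>0$ independent of $n$.

The function $f=p_A/q-p_W$ is holomorphic on this neighbourhood, which has area $4\pi\eta\varrho^2$. By the mean value property, $\sup_{\mathcal C}|f|^2$ is at most $(\pi\eta^2\varrho^2)^{-1}$ times the integral of $|f|^2$ over the neighbourhood. Proposition C.4(i) gives $\sup_{\mathcal C}|f|=O_{\mathbb P}(\|\ell\|)$. By Lemma C.2, with probability tending to one $p_W$ has no zeros on or inside $\mathcal C$, and
$$\sup_{\mathcal C}\Bigl|\frac{p_A}{q\,p_W}-1\Bigr|=O_{\mathbb P}(\|\ell\|).\tag{D.1}$$

The next step is deterministic.

**Lemma D.1.** *Let $|\lambda_K|>\tau>|\lambda_{K+1}|$ and $\mathcal C=\{|w|=\tau^{-m}\}$. Suppose $p_W$ has no zeros on or inside $\mathcal C$. Let $p(w)=\prod_k(1-\mu_kw)$ with $|\mu_1|\ge|\mu_2|\ge\cdots$, and suppose $h=p/(qp_W)$ satisfies $\epsilon:=\sup_{\mathcal C}|h-1|\le1/2$. Then*
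$$\Bigl|\sum_{k>K}\mu_k-\sum_{k>K}\lambda_k^m-U_{n,m}\Bigr|\le2\epsilon\tau^m .$$

*Proof.* By Rouché's theorem, $p$ has exactly $K$ zeros inside $\mathcal C$ and none on it. Thus $|\mu_K|>\tau^m>|\mu_{K+1}|$. The principal branch of $\log h$ is holomorphic near $\mathcal C$. Integrating by parts,
$$\Bigl|\frac1{2\pi i}\oint_{\mathcal C}\frac{h'(w)}{h(w)}\frac{dw}w\Bigr|=\Bigl|\frac1{2\pi i}\oint_{\mathcal C}\frac{\log h(w)}{w^2}\,dw\Bigr|\le2\epsilon\tau^m .$$
A factor $1-\mu w$ of $h$ contributes $-\mu$ to the first integral if $|\mu|<\tau^m$, and $0$ if $|\mu|>\tau^m$. The factor $1/p_W$ contributes $-p_W'(0)=U_{n,m}$. So the integral equals $-\sum_{k>K}\mu_k+\sum_{k>K}\lambda_k^m+U_{n,m}$. ∎

Now assume $\lambda_K^2\ge(1+c)\tau_n^2$ and take $\tau^2=(1+c)^{1/2}\tau_n^2$. On the circle $|w|=\tau^{-m}$, the number $|w|^{2/m}\lambda_1$ is bounded away from 1 from below, and every $|\lambda_k^mw|$ is bounded away from 1. So the circle is admissible. Applying Lemma D.1 to $p_A$ and using (D.1) proves (3.2). ∎

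### D.2 Proofs of Theorem 3.1, Corollary 3.1 and Remark 3

*Theorem 3.1.* In a rank-$K$ model, $\tau_n=\sqrt{\lambda_1}$ and $\sum_{k>K}\lambda_k^m=0$. Divide (3.2) by $\sqrt{2mC_{n,m}}$, which is of order $\lambda_1^{m/2}$ in probability, and apply Theorem 2.1. ∎

*Corollary 3.1.* We have $\Omega_{ij}\le C\theta_i\theta_j$. Since $P$ and $G$ have nonnegative entries and $P_{11}=1$,
$$\mathrm{tr}(\Omega^m)=\|\theta\|^{2m}\,\mathrm{tr}\{(PG)^m\}\ge\|\theta\|^{2m}G_{11}^m\ge\|\theta\|^{2m}\|G^{-1}\|^{-m}.$$
So Condition 2.1 holds after rescaling $\theta$. By (3.1) the rank is $K$, and Lemma 3.1 gives Condition 3.1. ∎

*Remark 3.* The proof of (3.2) uses only that $\theta_{\max}$ is bounded. Under the assumptions of the remark, Section B.1 still gives $U_{n,m}/\sqrt{2m\,\mathrm{tr}(V^m)}\to N(0,1)$ and $\mathrm{tr}(V^m)\asymp\lambda_1^m$.

The standard bound $\|A-\Omega\|=O_{\mathbb P}(\sqrt n)$ for bounded independent entries yields
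$$\|\widehat V-V\|_F\le\|\widehat\Omega-\Omega\|_F\le2\sqrt{2K}\,\|A-\Omega\|=o_{\mathbb P}(\lambda_1).$$
Since $\|V\|_F\le C\lambda_1$, we get $\mathrm{tr}(\widehat V^m)/\mathrm{tr}(V^m)\to1$ in probability. ∎

### D.3 Proof of Theorem 3.2

By (D.1), Lemma C.2 and Lemma D.1, it suffices to prove
$$\sup_{\mathcal C}|\hat p-p_A|/|q|=o_{\mathbb P}(1)\tag{D.2}$$
on an admissible circle $|w|=\tau^{-m}$ with $\tau<|\lambda_K|$ and $\tau\asymp\sqrt{\lambda_1}$.

*Case (a).* Use the circle of Section D.1, with radius $\varrho$. Let $\varrho'=(1+\eta)\varrho$ and $Q=\max_{|w|=\varrho'}|q(w)|$. On both circles, each factor $|1-\lambda_k^mw|$ is comparable to $\max\{1,\varrho|\lambda_k|^m\}$. Hence $Q\le C^K\min_{\mathcal C}|q|$.

Let $c_j(g)$ be the coefficient of $w^j$ in $p_{A,g}$, and $\bar c_j=\mathbb E_gc_j(g)$. Proposition C.4(i) and Lemma C.2 give $\mathbb E|p_A|^2\le CQ^2$ on $|w|=\varrho'$. By Cauchy's formula,
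$$(\mathbb E|\bar c_j|^2)^{1/2}\le CQ(\varrho')^{-j}.$$
Only graphs with $|F|\le mj$ contribute to $c_j(g)$. By Proposition C.4(ii), the part of $p_{A,g}$ formed by these graphs has second moment at most $Cm^{mj}Q^2$ on $|w|=\varrho'$. So
$$(\mathbb E|c_j(g)|^2)^{1/2}\le CQ\,m^{mj/2}(\varrho')^{-j}.$$

Given $A$, the colourings are independent. Summing the sampling errors over $j\le N$ and the discarded terms over $j>N$,
$$\mathbb E\sup_{\mathcal C}|\hat p-p_A|\le CQ\bigl\{(m^{mN}/B)^{1/2}+(1+\eta)^{-N}\bigr\}\le CQe^{-cN}.$$
As $N/K\to\infty$, this proves (D.2).

*Case (b).* Take $\tau^2=(1+c)^{1/2}m\lambda_1$. The circle is admissible, and Proposition C.4(iii) applies in a neighbourhood of it. There $\mathbb E|\hat p-p_A|^2\le C|q|^2/B$. The mean value argument of Section D.1 gives (D.2). ∎

## Appendix E. Power and the lower bound

### E.1 Proof of Theorem 3.3

Formula (3.2) was proved in Section D.1. Part (a) follows from it and Theorem 2.1. For even $m$ we have $\tau_n^m\le\lambda_1^{m/2}+\sum_{k>K}\lambda_k^m$, and (b) follows in the same way.

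It remains to remove the gap assumption when $m$ is even and the rank is bounded. Put $\nu=\lambda_{K+1}^m$. Since $\mathrm{SNR}_n\to\infty$, we have $\nu/\lambda_1^{m/2}\to\infty$. Passing to a subsequence, assume that $K$ and the rank are constant and that $\lambda_k^m/\nu\to\rho_k\in[0,\infty]$. Let $J_0$ count the infinite $\rho_k$ and $J_1$ the positive ones, so that $J_0\le K<J_1$.

In the variable $u=\nu w$, every fixed circle that avoids $0$ and the points $1/\rho_k$ is admissible. By (D.1) and Rouché's theorem, $p_A$ and $q$ have the same number of zeros inside it with probability tending to one. Apply this to small circles around $0$ and around each finite nonzero $1/\rho_k$, and to one large circle. This shows that $\hat\mu_k/\nu\to\rho_k$ in probability for $J_0<k\le J_1$.

The gap assumption holds at index $J_1$, so (3.2) gives $\sum_{k>J_1}\hat\mu_k=o_{\mathbb P}(\nu)$. Therefore $\nu^{-1}\sum_{k>K}\hat\mu_k\to\sum_{k>K}\rho_k\ge1$, and $T_n(K)\to\infty$ in probability. ∎

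### E.2 Proof of Theorem 3.4

Write $\alpha=\alpha_n$ and $\delta=t\sqrt{\alpha(1-\alpha)/n}$. The two nonzero eigenvalues of (3.3) have sum $n\alpha+n\delta$ and product $(1+o(1))n^2\alpha\delta$. So $\lambda_1\sim n\alpha$ and $\lambda_2\sim t\sqrt{n\alpha}$, as claimed in Section 3.4.

Suppose $\widetilde T_n$ exists. Choosing the worst $x$ for each $n$ shows that, for fixed $t$, the convergence is uniform in $x$. Let $\mathbb P_t$ be the law of $A$ when $x$ is uniform on $\{\pm1\}^n$. Such an $x$ satisfies $|\sum_ix_i|\le n^{2/3}$ with probability tending to one.

**Step 1: the statistic would separate different values of $t$.** Let $U^0=2m\sum_{|\gamma|=m}(A-\alpha\mathbf 1\mathbf 1')^\gamma$, which does not involve $t$ or $x$. Substitute $A_{ij}-\alpha=W_{ij}+\delta x_ix_j$ and expand.

The terms with $m$ factors of $W$ sum to $U_{n,m}$. Those with none sum to $(1+o(1))t^m(n\alpha)^{m/2}$. In the remaining terms, the factors of $W$ form $k\ge1$ disjoint paths with $j$ edges in total. There are $O(n^{j+k})$ such graphs, each with coefficient $O(\delta^{m-j}n^{m-j-k})$. By orthogonality, these terms have second moment $O(\alpha^mn^{m-k})=o((n\alpha)^m)$.

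Also $C_{n,m}/(n\alpha)^m\to1$ in probability, by Theorem 2.1. Hence, under $\mathbb P_t$,
$$\widetilde T_n-\frac{U^0}{\sqrt{2mC_{n,m}}}\to-\frac{t^m}{\sqrt{2m}}\quad\text{in probability}.$$
So the total variation distance between $\mathbb P_s$ and $\mathbb P_t$ tends to 1 for any distinct $s,t\in[t_0,1)$.

**Step 2: nearby values cannot be separated.** We use the second moment calculation familiar from [2, 20]. The likelihood ratio of $\mathbb P_t$ with respect to the Erdős–Rényi law $\mathbb P_0$ is
$$L_t=\mathbb E_x\prod_{i<j}\Bigl(1+\frac{t\,x_ix_j(A_{ij}-\alpha)}{\sqrt{n\alpha(1-\alpha)}}\Bigr)=\sum_kt^kL^{(k)} .$$
The $L^{(k)}$ are orthogonal under $\mathbb P_0$. With $v_k=\mathbb E_0(L^{(k)})^2$ and $0<u<1$,
$$\sum_kv_ku^k=\mathbb E_x\prod_{i<j}\Bigl(1+\frac{ux_ix_j}n\Bigr)\le\mathbb E_x\exp\Bigl\{\frac u{2n}\Bigl(\sum_ix_i\Bigr)^2\Bigr\}\le(1-u)^{-1/2}.$$

Fix $t_1\in(t_0,1)$ and take $u=t_1$, so that $v_k\le Ct_1^{-k}$. For $s,t\in[t_0,t_1]$,
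$$\mathbb E_0(L_s-L_t)^2=\sum_kv_k(s^k-t^k)^2\le C(s-t)^2\sum_kk^2t_1^{k-2}\le C(s-t)^2,$$
with $C$ independent of $n$. For distinct $s$ and $t$ close enough, the total variation distance is therefore at most $1/2$ for all large $n$. This contradicts Step 1. ∎
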